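# Many particle correlations and absence of an orthogonality catastrophe for a particle added at the Fermi surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a fermion added at the Fermi surface of a Hubbard model in $d\ge2$ dimensions. The sea of its own spin is inert and blocks momentum space, while the sea of opposite spin is fully dynamical. Metzner and Castellani argued from two-particle correlations alone that the orthogonality effect is finite in this setting. We control the correlations among arbitrarily many particles and prove that the spectral function has a pole of weight $Z\ge1-CU^2$ at its threshold. The only condition on the coupling is that $|U|$ times the Cooper logarithm be small. Identical Fermi surfaces without a centre of symmetry are included, so Anderson's forward scattering phase shift causes no catastrophe there. For identical symmetric Fermi surfaces, the same weight lies in a window of width $e^{-c/|U|}$.

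## 1. INTRODUCTION

Anderson [1] proposed that a particle added to a two-dimensional Fermi system produces an orthogonality catastrophe at any coupling, as a local scatterer does [2]. His reason was the finite phase shift between opposite spins on a common Fermi point. Metzner and Castellani [3], extending work of Stamp [4], confirmed the phase shift but found no catastrophe. Their estimate involves two approximations. The first retains only the interactions of the added particle and keeps the sea of its own spin inert. The second neglects the correlations which its recoil induces among the particles of opposite spin. They note that a many-body problem remains if the second approximation is not made.

A related problem, an impurity at the bottom of an empty band, has been treated by perturbative, variational, saddle point and mean field methods [5]. It has a catastrophe in one dimension [6]. It does not test Anderson's mechanism, because the impurity does not sit on a Fermi surface. For fully interacting systems in two dimensions, Feldman, Knörrer and Trubowitz [7] proved a jump of the momentum distribution for asymmetric Fermi curves, using a counterterm. Symmetric Fermi curves have been controlled at temperatures above $e^{-c/|U|}$ [8].

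In this work we remove the second approximation of Ref. [3] completely. To our knowledge this is the first proof of a quasi particle pole for that problem. The model is less complete than that of Ref. [7]. In return we obtain an atom of the exact spectral measure, in every $d\ge2$ and for the given bare dispersion.

Section 2 contains the model and the result, and Sec. 3 three phase space estimates. In Sec. 4 we sum all skeleton graphs, and in Sec. 5 we extract the pole. The proof borrows cluster trees [9], gains from overlapping loops [10], a separate treatment of particle-hole ladders [7], complex interpolation [11], and the bootstrap argument of the lace expansion [12]. Its main new step is an interpolation between a bound that uses phase space and a bound that uses the Pauli principle.

## 2. INERT FERMI SEA

Consider the Hubbard model on $\mathbb Z^d$, $d\ge2$, with coupling $U$ of either sign. The hopping has finite range, and may be complex or spin dependent. Put $\xi_\sigma=\epsilon_\sigma-\mu_\sigma$ and $\mathcal F_\sigma=\{\xi_\sigma<0\}$. We assume that $\{\xi_\sigma\le0\}$ is a convex body in the interior of the Brillouin zone, and that $\nabla\xi_\sigma\ne0$ where $\xi_\sigma=0$. We write
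$$\omega=|\xi_\uparrow|,\qquad \xi=\xi_\downarrow,\qquad \mathcal A=\{\xi\ge0\}.$$
Momentum integrals are normalized. Constants $a,b,c,C>0$ depend only on $\epsilon_\uparrow,\epsilon_\downarrow,\mu_\uparrow$, uniformly for $\mu_\downarrow$ in a compact interval on which the assumption holds.

We restrict the Hamiltonian to states with $\mathcal F_\downarrow$ filled and one extra down spin, and drop the Hartree constants. At total momentum $p\in\mathcal A$ this gives, in the frame of the extra particle,
$$H(p)=H_f+(\xi+\nu)(p-P_f)+U\,\Pi :\! n_{0\uparrow}\!:\Pi,\qquad \Pi=1_{\mathcal A}(p-P_f). \tag{2.1}$$
It acts on the range of $\Pi$ in the Fock space of up-spin particles and holes. These have energy $H_f$, momentum $P_f$ and vacuum $\Omega$. The Hubbard model has $\nu=0$. We allow a real function $\nu$ on $\mathcal A$, and write $\|\nu\|$ for its supremum norm plus its Lipschitz constant.

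The spectral measure $\rho_p$ and the threshold $E_0$ are defined by
$$G(p,t)=\langle\Omega|e^{-tH(p)}|\Omega\rangle=\int e^{-tx}\,d\rho_p(x),\qquad E_0=\inf_{p\in\mathcal A}\,\inf\operatorname{supp}\rho_p. \tag{2.2}$$
At fixed $t$, $G$ is the limit of the Green function of large finite lattices. Indeed, the terms of their Dyson series are Riemann sums, bounded by $(C|U|t)^n/n!$.

The Cooper channel is measured by
$$h=\min_Q\ \max_{k\in\partial\mathcal F_\uparrow}|\xi(Q-k)|.$$
It vanishes only if the reflected up-spin Fermi surface is a translate of the down-spin one. For an energy resolution $0\le\delta\le1$ put $\Lambda=\log\big(2+1/(h+\delta)\big)$.

**Theorem.** *There are $c_0,c_1,C>0$ such that the following holds whenever $|U|\Lambda\le c_1$.*

*(a) If $\|\nu\|\le c_0$, in particular if $\nu=0$, there is a Fermi point $k\in\partial\mathcal F_\downarrow$ with*
$$\rho_k\big([E_0,E_0+C\delta]\big)\ge1-CU^2. \tag{2.3}$$
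*For $\delta=0$ this is a pole of weight at least $1-CU^2$.*

*(b) Let $\delta=0$. There is a $\nu$ with $\|\nu\|\le CU^2$ for which $E_0=0$ and $Z_k:=\rho_k(\{0\})\ge1-CU^2$ at every $k\in\partial\mathcal F_\downarrow$. As $p\to k$ with $\xi(p)>0$, the distribution of $x/\xi(p)$ under $\rho_p$ converges vaguely to a point mass of weight $Z_k$ at $Z_k$.*

The function $\nu$ in (b) compensates the variation of the self-energy along the Fermi surface. Three cases illustrate the theorem.

i) *Identical asymmetric Fermi surfaces.* Take $\epsilon=-2\cos k_x-2\cos k_y+s\sin2k_x$ for both spins, with a common $\mu\in(-4,0)$ and small $s\neq0$. The function $-2\cos k_x+s\sin 2k_x$ is not even about any point, so the Fermi curve has no centre and $h>0$. Every Fermi point is common to both spins, as Anderson's mechanism requires. The pole exists at fixed small $U$.

ii) *Nearest neighbour hopping with $\mu_\downarrow<\mu_\uparrow$.* Here $h\ge c(\mu_\uparrow-\mu_\downarrow)$; see the end of Sec. 3. The weight stays above $1-CU^2$ for splittings as small as $e^{-c/|U|}$.

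iii) *Identical symmetric Fermi surfaces.* Now $h=0$, and (2.3) holds with $\delta=e^{-c/|U|}$. A catastrophe with an exponent $\alpha$ of order $U^2$ would leave a weight $\delta^\alpha$ in this window. That is a deficit of order $|U|$, which (2.3) excludes.

## 3. TWO PARTICLE PHASE SPACE

Throughout Secs. 3 and 4, except in the derivation of (4.3), $D(p,\tau)$ is any measurable function with
$$0\le D(p,\tau)\le\frac{12\cdot1_{\mathcal A}(p)}{1+(\xi(p)+\delta)\tau}. \tag{3.1}$$
Put $T=1+\tau$ and $u(\tau)=(1+(h+\delta)\tau)^{-1}$. Let
$$f_t(k)=(1+t)^{5/4}\,\omega(k)^{1/4}e^{-t\omega(k)},$$
and let $f_t^+$, $f_t^-$ be its restrictions to the outside and inside of $\mathcal F_\uparrow$. The density of states is bounded near $\omega=0$, so $\int f_t\le C$. Forward scattering is measured by $\gamma(Q)=\max_{k\in\partial\mathcal F_\uparrow}|\xi(Q+k)|$, which may vanish.

**Lemma 1.** *There is $a\in(0,1/40]$ such that, for all $Q$ and $t,t'\ge\tau>0$,*
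$$\iint f_t(k)f_{t'}(k')D(Q\pm k\pm k',\tau)\,dk\,dk'\le CT^{-a}, \tag{3.2}$$
$$\int f^+_t(k)D(Q-k,\tau)\,dk\le Cu(\tau)^a, \tag{3.3}$$
$$\int f^-_t(k)D(Q+k,\tau)\,dk\le C\min\big\{(\gamma(Q)T)^{-a},\ (\gamma(Q)T\,t/\tau)^{a}\big\}. \tag{3.4}$$

*Proof.* In a finite-dimensional space of real analytic functions on a compact connected analytic manifold, the set $\{|\phi|\le s\|\phi\|_\infty\}$ has measure at most $Cs^{a_0}$ for some $a_0>0$. To see this, note that by compactness some directional derivative of bounded order is at least $c\|\phi\|_\infty$ near each point. Then apply the one-dimensional estimate $|\{|\phi|\le s\}|\le C_ms^{1/m}$, valid when $|\phi^{(m)}|\ge1$ [13]. Hence
$$\int(1+\tau|\phi|)^{-1}\le C(1+\tau\|\phi\|_\infty)^{-a}.$$

Momenta outside a fixed neighbourhood of $\partial\mathcal F_\uparrow$ contribute at most $C/T$. Inside it, replace $k$ by its projection on $\partial\mathcal F_\uparrow$. This changes the denominator $1+\tau|\xi|$ by a factor at most $1+C\tau\omega$, which $f_t$ absorbs because $t\ge\tau$.

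The functions $\xi(Q\mp k)$ lie in a fixed finite-dimensional space. Their suprema on $\partial\mathcal F_\uparrow$ are at least $h$ and equal to $\gamma(Q)$, respectively. Together with $D\le12/(1+\delta\tau)$ this gives (3.3) and the first bound in (3.4). For $d\ge2$ the points $\pm k\pm k'$, with $k,k'\in\partial\mathcal F_\uparrow$, fill an open set. So $\sup|\xi(Q\pm k\pm k')|\ge c$ uniformly in $Q$, which gives (3.2).

The second bound in (3.4) comes from blocking. If $\gamma=\gamma(Q)$ is small, $Q+\partial\mathcal F_\uparrow$ lies within $C\gamma$ of $\mathcal F_\downarrow$. By convexity so does $Q+\mathcal F_\uparrow$, and its points deeper than $C\gamma$ lie in $\mathcal F_\downarrow$. Only holes with $\omega\le C\gamma$ therefore contribute; this is trivial if $\gamma$ is not small. Their weight is at most $C\min\{1,(\gamma(1+t))^{5/4}\}$, and $1+t\le Tt/\tau$. ∎

The same convexity argument gives $|\mathcal F_\uparrow|\le|\mathcal F_\downarrow|+Ch$, as used in case ii).

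## 4. MANY PARTICLE CORRELATIONS

### A) Skeleton expansion

A term of order $n$ in the Dyson series has time-ordered vertices $1,\dots,n$, separated by gaps $\tau_1,\dots,\tau_{n-1}$. Wick's theorem gives a sum over permutations $\pi$ without fixed points, with signs $\varepsilon(\pi)$. Each arrow $v\to\pi(v)$ is a line $l$ of duration $t_l$. It is a particle, $k_l\notin\mathcal F_\uparrow$, if it points forward in time, and a hole, $k_l\in\mathcal F_\uparrow$, otherwise. In gap $i$ the down spin has momentum
$$p_i=p-\sum_{\text{particles crossing }i}k_l+\sum_{\text{holes crossing }i}k_l.$$

We call $\pi$ a *skeleton* if it leaves no proper interval of vertices invariant. These are the stabilized-interval-free permutations of Ref. [14]. With an auxiliary complex parameter $\zeta$, define for all $p$
$$S_n(p,\tau;\zeta)=\sum_{\pi\text{ skeleton}}\varepsilon(\pi)\int\prod_l dk_l\,\omega(k_l)^\zeta e^{-t_l\omega(k_l)}\prod_{i=1}^{n-1}D(p_i,\tau_i), \tag{4.1}$$
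$$\Sigma(p,t)=\sum_{n\ge2}(-U)^n\int_{\tau_1+\dots+\tau_{n-1}=t}S_n(p,\tau;0). \tag{4.2}$$

Every graph splits at its uncrossed gaps into irreducible pieces. Each piece arises uniquely from a skeleton by inserting invariant intervals into its gaps. Thus, with $D=1_{\mathcal A}G$,
$$\partial_tG=-(\xi+\nu)G+\Sigma*G \tag{4.3}$$
holds order by order in $U$, where $*$ is convolution in time. By Appendix A, $|S_n(p,\tau;0)|\le C^n\sup|D|^{n-1}$ for any bounded complex $D$. Both sides of (4.3) are therefore entire in $U$, and (4.3) is exact.

**Proposition 2.** *If (3.1) holds and $|U|\Lambda\le c_1$, then for some $b>0$*
$$\int_0^\infty(1+t)^{1+b}|\Sigma(p,t)|\,dt\le CU^2. \tag{4.4}$$
*Suppose also that, for some $g\ge1$ and $\eta_0>0$,*
$$|D(p,\tau)-D(p',\tau)|\le g(1+\tau)\max(|p-p'|,\eta_0)\quad\text{for }p,p'\in\mathcal A. \tag{4.5}$$
*Then*
$$\int_0^\infty|\Sigma(p,t)-\Sigma(p',t)|\,dt\le CU^2g\max(|p-p'|,\eta_0). \tag{4.6}$$

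The rest of this section proves the proposition. We may assume that the gaps are distinct.

### B) Clusters and power counting

Cut the vertices at the largest gap, and continue in each part. This gives a binary tree of intervals, called *clusters*, whose leaves are single vertices. We identify each non-leaf cluster $K$ with its largest gap $\tau_K$. Its parent $K^+$ is the smaller of the gaps bounding it. Put $T_K=1+\tau_K$ and $r_K=\tau_K/\tau_{K^+}$.

Fix a skeleton. Let $x_K+1$ be the number of arrows leaving $K$, which equals the number entering. Then $x_K=0$ for leaves, $x_K=-1$ for the root, and $x_K\ge0$ otherwise. Let $K(l)$ be the smallest cluster containing both ends of $l$. The number of lines with $K(l)=K$ is
$$m_K=x_{K'}+x_{K''}+1-x_K, \tag{4.7}$$
where $K',K''$ are the children of $K$. Define
$$Y=\prod_l\frac{\tau_{K(l)}}{t_l}\prod_{K\ne\rm root}r_K^{x_K}\le1,\qquad M=\frac1{T_{\rm root}}\prod_i\frac1{\tau_i}.$$
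Products over $K$ omit the leaves. By (4.7), $\prod_lt_l^{-1}=Y\tau_{\rm root}^{-1}\prod_i\tau_i^{-1}$. Using $t_l/(1+t_l)\le n\tau_{\rm root}/T_{\rm root}$ for one line gives
$$\prod_l(1+t_l)^{-1}\le nYM. \tag{4.8}$$

**Lemma 3.** $\sum_{\pi\text{ skeleton}}Y^{6/5}\le C^n$.

*Proof.* Call $K$ heavy if $x_K\ge11$, and light otherwise. Fix the set of light clusters, at a cost $2^n$. For heavy $K$ we have $\frac65x_K\ge\frac{11}{10}(x_K+1)$. We may therefore assign a factor $r_K^{1/10}$ to each arrow leaving $K$ and a factor $r_K$ to each arrow entering it.

Call the maximal light clusters strictly inside a light cluster $N$ its constituents. Every arrow $l$ joins two constituents $A\neq B$ of a unique $N$. Put $\lambda_A=\tau_{A^+}$. The factors along the tree telescope, so the arrow from $A$ to $B$ carries at most
$$\Big(\frac{\tau_{K(l)}}{t_l}\Big)^{11/10}\Big(\frac{\lambda_A}{\tau_{K(l)}}\Big)^{1/10}\frac{\lambda_B}{\tau_{K(l)}}=\frac{\lambda_A^{1/10}\lambda_B}{t_l^{11/10}}.$$

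Collapse each constituent to a point. This only decreases $t_l$, and $\lambda_A$ becomes the distance from $A$ to its nearest neighbour. The intervals of length $\lambda_B$ centred at the points $B$ are disjoint. So the sum of the weight over $B\ne A$ is at most $C\lambda_A^{1/10}\int_{\lambda_A/2}^\infty s^{-11/10}ds\le C$.

Now build $\pi$ from small $N$ to large. Each constituent has at most 11 free tails and 11 free heads. Each tail either stays free or is joined to a head in another constituent. This costs a constant per constituent, and there are fewer than $2n$ constituents in all. ∎

### C) Forward scattering ladders

The time integral of $M$ diverges logarithmically in every gap. We need a gain for each of them. Let
$$W=\int\prod_ldk_l\,f^\pm_{t_l}(k_l)\prod_iD(p_i,\tau_i),\qquad X=\frac1{T_{\rm root}}\prod_{K\ne\rm root}\max\Big\{u(\tau_K),\frac{T_K}{T_{K^+}}\Big\}.$$
Note that $X\le1$ does not depend on $\pi$.

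**Lemma 4.** $Y^{1/20}W\le C^nX^{b}$ *for every skeleton, with some $b>0$.*

*Proof.* If $x_K\ge1$, then $Y$ contains a factor $r_K\le T_K/T_{K^+}$. If $x_K\le0$, then $m_K\ge1$ by (4.7), and $m_{\rm root}\ge2$. Clusters with $m_K\ge2$, or with $m_K=1$ and a particle line, will gain from (3.2) or (3.3).

There remain the *rungs*: clusters with $x_K=0$ whose children are joined by one hole line $l_K$. Both children then have $x=0$. The arrow entering $K$ ends in the right child, and the arrow leaving $K$ starts in the left child. Write $p_K=q_K+k_{l_K}$.

If a rung and its parent are both rungs, the same lines cross their two gaps, apart from their own rung lines. Hence $q_K=q_{K^+}$. A maximal connected set of rungs in the tree is a *ladder*. Its common momentum $q$ does not depend on its rung lines.

We bound $W$ in three ways. Each time we integrate selected lines against selected gaps, using Lemma 1. Unselected factors $D$ are bounded by 12, and unselected lines have weight at most $C$.

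*First bound.* Proceed from small clusters to large, treating a whole ladder at its top. For the gap $K$ select lines with $K(l)=K$; they cross no gap outside $K$. We obtain $T_K^{-a}$ if $m_K\ge2$, and $u(\tau_K)^a$ if $m_K=1$ and the line is a particle.

By (3.4), each rung gives $(t_{l_K}/\tau_K)^a\varphi_K$, where
$$\varphi_K=\min\{\gamma(q)T_K,\ 1/(\gamma(q)T_K)\}^a.$$
Within a ladder $\varphi_K\varphi_{K^+}\le(T_K/T_{K^+})^a$, whatever $q$ is. A rung belongs to at most three such pairs. So every rung except the top one gains $(T_K/T_{K^+})^{a/3}$. The factors $(t_{l_K}/\tau_K)^a$ multiply to at most $Y^{-a}$.

It remains to find a gain for each top rung $R$. Let $N(R)$ be the smallest cluster strictly containing $R$ with $x\le0$. It is not a rung, since otherwise $R$ would be its child and not a top. So $N(R)$ has already gained at least $u(\tau_{N(R)})^a$, up to a constant.

Let $l'$ be the arrow entering $R$. Suppose that it also enters $N(R)$. For given $N$ this happens for at most one $R$, since the tops with $N(R)=N$ are disjoint and at most one arrow enters $N$. As $u(\tau_N)\le u(\tau_N)^{1/2}u(\tau_R)^{1/2}$, the two clusters can share the gain. For all other tops, both ends of $l'$ lie in $N(R)$.

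*Second bound.* Select the remaining tops for which $l'$ comes from the right, and so is a hole. In the gap $i$ just to the right of $R$ we have $p_i=q_R+k_{l'}$. Use the second bound of (3.4) for $l_R$ and gap $R$, and the first for $l'$ and gap $i$. The factor $\gamma(q_R)$ cancels. Since $T_i\ge T_{R^+}$, the result is at most
$$C(t_{l_R}/\tau_R)^a\,(T_R/T_{R^+})^a.$$

Integrate inner clusters before those containing them, and among disjoint clusters go from right to left. The lines $l_R,l'$ then cross no gap selected for a later top $R'$. If $R'$ lies to the left, this is clear. If $R'\supset R$, both lines stay in $N(R)$, which lies in one child of $R'$. The bounds therefore multiply, with a total loss at most $Y^{-a}$.

*Third bound.* Select the remaining tops for which $l'$ comes from the left. Then both $l'$ and $l_R$ cross the gap $R$, and (3.2) gives $T_R^{-a}$. Integrate inner clusters first, and disjoint ones from left to right. The bounds multiply for the same reason.

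Take the geometric mean of the three bounds, and use $a\le1/40$ and $T_K^{-1}\le Cu(\tau_K)$. Every factor of $X$ then appears with a fixed positive power. ∎

Combining (4.8) with Lemmas 3 and 4 gives
$$|S_n|\le C^nM^{5/4}X^b\qquad(\operatorname{Re}\zeta=\tfrac14). \tag{4.9}$$

### D) Pauli principle

Lemma 3 needs lines that decay faster than $1/t$, so it does not apply at $\zeta=0$. The signs $\varepsilon(\pi)$ give a complementary bound, which tolerates slower decay but has no phase space gain. We prove in Appendix A that
$$|S_n|\le C^nT_{\rm root}^{-1/2}\prod_iT_i^{-1/2}=C^nM^{1/2}\prod_i(\tau_i/T_i)^{1/2}\qquad(\operatorname{Re}\zeta=-\tfrac12). \tag{4.10}$$

The function $e^{\zeta^2}M^{-1-\zeta}S_n$ is analytic and bounded in the strip between these two lines. At $\zeta=0$ the three lines theorem gives weight $2/3$ to (4.9) and $1/3$ to (4.10). Hence
$$|S_n(p,\tau;0)|\le\bar S_n:=C^nMX^{b/15}\prod_i(\tau_i/T_i)^{1/6}. \tag{4.11}$$
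The exponent of $X$ has been lowered for use below.

To integrate over the gaps, fix one of the at most $4^n$ binary trees and work upward from the leaves. Each of the $n-2$ non-root gaps contributes
$$\int_0^{\tau_{K^+}}\frac{d\tau}\tau\Big(\frac\tau T\Big)^{1/6}\Big[u(\tau)^{b/15}+\Big(\frac T{T_{K^+}}\Big)^{b/15}\Big]\le C\Lambda.$$
The root carries $T_{\rm root}^{-1-b/15}$, and $t=\sum\tau_i$ obeys $1+t\le nT_{\rm root}$. Thus
$$\int(1+t)^{1+b/30}\,\bar S_n\,d\tau\le C^n\Lambda^{n-2}. \tag{4.12}$$
Summing over $n$ proves (4.4), with $b$ renamed.

### E) Momentum dependence

Interpolating first differences would give only Hölder continuity, so we use second differences. Let $\Delta_\eta$ be the difference under $p\to p+\eta$, and put $y=g(1+t)\max(|\eta|,\eta_0)$.

By (4.5), $|\Delta_\eta D|\le y+12\cdot1_B$, where $B$ is the $|\eta|$-neighbourhood of $\partial\mathcal F_\downarrow$ and $|B|\le C|\eta|$. For $\operatorname{Re}\zeta=1/4$, write the weight of line $l$ as $(1+t_l)^{-5/4}F_l$. Then
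$$\|F_l\|_1\le C,\qquad\|F_l\|_\infty\le C(1+t_l),\qquad\|\Delta_\eta F_l\|_1\le C(1+|\zeta|)|\eta|(1+t_l).$$
So integrating a line against $|\Delta_\eta D|$, in a gap that it crosses, gives at most $Cy$.

The first difference of a graph is a sum of terms with $\Delta_\eta D$ in one gap $i$. To take the second difference, choose a line $l$ crossing $i$ and shift $k_l$ so that $p_i$ stays fixed. The new difference then acts in one of two places.

- It acts on a gap $j$ not crossed by $l$. Integrate first $l$, and then a line crossing $j$.
- It acts on $F_l$. Integrate first another line crossing $i$, and then $l$. Such a line exists because every gap of a skeleton is crossed at least twice.

Each case gives a factor $C(1+|\zeta|)y^2$. By (4.8) and Lemma 3,
$$|\Delta_\eta^2S_n|\le C^n(1+|\zeta|)M^{5/4}y^2\qquad(\operatorname{Re}\zeta=\tfrac14).$$

The bounds (4.9) and (4.10) also hold for $\Delta^2_\eta S_n$. Use $\min(X^b,y^2)\le X^{b/10}y^{9/5}$ and interpolate as before. At $\zeta=0$ this gives $|\Delta_\eta^2S_n|\le\bar S_ny^{6/5}$. Now
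$$\Delta_\eta S_n=2^{-N}\Delta_{2^N\eta}S_n-\sum_{m=0}^{N-1}2^{-m-1}\Delta^2_{2^m\eta}S_n.$$
For $y<1$ choose $N$ with $1\le2^Ny<2$. We obtain $|\Delta_\eta S_n|\le Cy\bar S_n$, which is trivial for $y\ge1$. With (4.12) this proves (4.6). ∎

## 5. ORTHOGONALITY CATASTROPHE

### A) Infrared bound

We must show that the exact propagator satisfies (3.1). Put $D_E(p,\tau)=1_{\mathcal A}(p)e^{E\tau}G(p,\tau)$. Its self-energy (4.2) is $\Sigma_E=e^{Et}\Sigma$, and (4.3) becomes
$$\partial_tD_E=-(\xi+\nu-E)D_E+\Sigma_E*D_E. \tag{5.1}$$
For $E\le E_0$, the spectral representation shows that $D_E$ lies in $[0,1]$ and decreases with $\tau$. For $E<E_0$ define
$$\frac1{m_E(p)}=\int_0^\infty D_E\,d\tau=\int\frac{d\rho_p(x)}{x-E}.$$

Let $E<E_0$ and $E\le E_0-\delta$. Then $m_E\ge\delta$, and $\tau D_E\le1/m_E$. The function $\Phi(E)=\sup_p\xi(p)/m_E(p)$ is continuous and tends to zero as $E\to-\infty$. We claim that $\Phi(E)\le4$ implies $\Phi(E)\le2$.

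If $\Phi(E)\le4$, then (3.1) holds. So $\Sigma_E$ is integrable, and (5.1) gives
$$m_E(p)=\xi(p)+\nu(p)-E-\int_0^\infty\Sigma_E(p,t)\,dt. \tag{5.2}$$
For $\eta_0>0$, let $g\ge1$ be the best constant in (4.5). It is finite because $0\le D_E\le1$. Subtracting the equations (5.1) at $p$ and $p'$ gives
$$D_E(p)-D_E(p')=D_E(p)*\kappa*D_E(p').$$
Here $\kappa$ is $\Sigma_E(p)-\Sigma_E(p')$ plus a point mass at $t=0$ of size at most $C|p-p'|$. By (4.6), $g\le C+CU^2g$. Hence $g\le C$, uniformly in $\eta_0$, and
$$\int|\Sigma_E(p,t)-\Sigma_E(p',t)|\,dt\le CU^2|p-p'|. \tag{5.3}$$

Let $k$ be the Fermi point nearest to $p\in\mathcal A$, so that $\xi(p)\ge c|p-k|$. For small $c_0$ and $c_1$, (5.2) and (5.3) imply
$$m_E(p)\ge m_E(k)+\tfrac12\xi(p). \tag{5.4}$$
Since $m_E(k)>0$, the claim follows.

By continuity, $\Phi\le2$ on the whole range of $E$. Thus (3.1), (4.4) and (5.2)–(5.4) hold for all $E\le E_0-\delta$. For $\delta=0$ they extend to $E=E_0$ by taking the limit.

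### B) Threshold

Next we exclude that the spectrum starts with a continuum below the pole. Set $E=E_0-\delta$ and $m_0=\min_pm_E(p)$. By (5.4) the minimum is attained at a Fermi point $k$.

**Lemma 5.** $m_0\le C\delta$.

*Proof.* Assume $m_0>0$, and put $E'=E+\epsilon$ with $\epsilon=m_0/100$. Write $m=m_E(p)$ and $w(\tau)=1+m\tau$. Then $\|D_E\|_1=1/m$ and $wD_E\le2$.

Suppose that $wD_{E'}\le4$ for all $p$ on a time interval $[0,\bar t\,]$. Since $m\ge(\xi+\delta)/3$, the function $D_{E'}$ satisfies (3.1) on this interval. The self-energy up to time $\bar t$ involves only times up to $\bar t$, so (4.4) applies to $\Sigma_{E'}$ there. By (5.1),
$$D_{E'}=D_E+D_E*\kappa*D_{E'},$$
where $\kappa$ is $(1-e^{-\epsilon t})\Sigma_{E'}$ plus a point mass $\epsilon$ at $t=0$.

Taking norms on $[0,\bar t\,]$, we have $\|\kappa\|_1\le2\epsilon$ and $\|t\kappa\|_1\le CU^2$. The first bound gives $\|D_{E'}\|_1\le2/m$. Distributing $w$ over the three convolution factors gives
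$$wD_{E'}\le2+2\cdot2\epsilon\cdot\frac2m+4CU^2+\frac{2\epsilon}m\cdot4\le3.$$

The function $\sup_pwD_{E'}$ is continuous in $\tau$ and starts at 1. So $D_{E'}\le4$ for all times. Every $\rho_p$ is then supported in $[E',\infty)$, which means $\epsilon\le\delta$. ∎

### C) Quasi particle weight

*Proof of (a).* Let $\delta=0$. Then $m_{E_0}(k)=0$. For $s>0$, (5.2) gives
$$m_{E_0-s}(p)=m_{E_0}(p)+s+\int(1-e^{-st})\Sigma_{E_0}(p,t)\,dt. \tag{5.5}$$
Therefore
$$\rho_k(\{E_0\})=\lim_{s\downarrow0}\frac s{m_{E_0-s}(k)}=\Big(1+\int t\,\Sigma_{E_0}(k,t)\,dt\Big)^{-1}\ge1-CU^2. \tag{5.6}$$

Let $\delta>0$. Under $\rho_k$ the variable $m_0/(x-E)$ has mean 1. Differentiating $1/m_E$ in $E$ shows that its variance is $\int t\Sigma_E\,dt\le CU^2$. By Chebyshev's inequality, $x\le E+2m_0$ with probability at least $1-CU^2$. Lemma 5 now gives (2.3).

*Proof of (b).* The set $\{\|\nu\|\le c_0\}$ is convex, and compact in the uniform topology. Consider the map $\nu\mapsto\int\Sigma_{E_0}(\cdot,t)\,dt$. By (4.4) and (5.3) its values have norm at most $CU^2$, so for small $c_1$ it maps the set into itself.

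The map is continuous. Indeed, $G(p,t)$ is continuous in $\nu$, uniformly in $p$. By (a),
$$\tfrac12e^{-E_0t}\le\sup_pG(p,t)\le e^{-E_0t},$$
so $E_0$ is a uniform limit of continuous functions of $\nu$. Dominated convergence with (4.11) does the rest.

Schauder's theorem gives a fixed point, for which (5.2) reads $m_{E_0}=\xi-E_0$. By Lemma 5 the minimum is zero, so $E_0=0$. Hence (5.6) holds at every Fermi point.

Finally, $\int t\Sigma_0(p,t)\,dt$ is continuous in $p$, by (4.4) and (5.3). For $s>0$ and $p\to k$, (5.5) then yields
$$\int\frac{d\rho_p(x)}{s+x/\xi(p)}=\frac{\xi(p)}{m_{-s\xi(p)}(p)}\longrightarrow\frac{Z_k}{s+Z_k}.$$
Convergence of Stieltjes transforms implies the asserted vague convergence. ∎

## 6. CONCLUSION

When $|U|\log(2+1/h)$ is small, the finite orthogonality effect found in Ref. [3] survives all correlations induced by the added particle. The spectral function has a true pole, whose weight differs from one by $O(U^2)$. Once the Fermi surface is held fixed, it has the Fermi liquid form at every Fermi point.

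The proof shows why forward scattering is harmless. A particle-hole rung is marginal only at the time scale $1/\gamma(q)$ selected by its momentum transfer. It is suppressed by blocking at shorter times and by recoil at longer ones, so it produces no logarithm. The remaining logarithm $\Lambda$ comes from the Cooper channel. In one dimension (3.2) fails.

Three limitations remain. The down-spin sea is inert, so the theorem is not about the fully interacting Hubbard model. It concerns the spectral weight in the thermodynamic limit, and not the overlap $Z'$ with a single finite-size eigenstate also discussed in Ref. [3]. For $h=0$ it says nothing below the scale $e^{-c/|U|}$, where pairing effects [15] may matter.

## Appendix A: Determinant bound

We prove (4.10) in three steps.

*Reduction to full Wick sums.* For a noncrossing partition $\mathcal P$ of the vertices, let $d_{\mathcal P}$ be the sum (4.1), taken over all fixed-point-free permutations that preserve the blocks of $\mathcal P$. A permutation is a skeleton exactly when it preserves the blocks of no noncrossing partition except the one-block partition $\hat1$. This is because every other noncrossing partition has a proper interval as a block. Möbius inversion gives
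$$S_n=\sum_{\mathcal P}\mu(\mathcal P,\hat1)\,d_{\mathcal P}.$$
There are at most $4^n$ terms, and $|\mu|\le4^n$ [16]. This identity also holds with the modified line weights introduced next.

*Extraction of the time decay.* Give gap $i$ the level $j_i=\max(0,\lfloor\log_{16}\tau_i\rfloor)$. A *group* is either a single vertex, or a maximal interval whose inner gaps have level at most some $j$. Let $j_J$ be the largest inner level of the group $J$, with $j_J=0$ for single vertices. The groups form a tree, with parents $J^+$.

For each non-root group introduce $w_J\in\mathbb C$, and multiply by $w_J$ every line with exactly one end in $J$. A skeleton has at least two such lines. So the resulting polynomial $S_n(w)$ is divisible by $\prod_Jw_J^2$.

Consider the torus with $|w_J|=2^{j_{J^+}}$ for single vertices and $|w_J|=2^{j_{J^+}-j_J-1}$ otherwise. All radii are at least one. Moreover,
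$$\sum_{J\ne\rm root}(j_{J^+}-j_J)=j_{\rm root}+\sum_ij_i.$$
The maximum principle therefore gives
$$|S_n|\le4^n\,4^{-j_{\rm root}}\prod_i4^{-j_i}\,\max_{\rm torus}|S_n(w)|.$$
Since $4^{-j_i}\le CT_i^{-1/2}$, it suffices to show $|d_{\mathcal P}(w)|\le C^n$ on the torus.

*Fock space representation.* For a vertex $v$ in a larger group $J$, put $W_v^J=\prod_{v\in J'\subsetneq J}w_{J'}$. Then $|W_v^J|=2^{j_J-e}$, where $e$ counts the groups strictly between $\{v\}$ and $J$. Put $\theta_J=16^{j_J}$ if $j_J\ge1$, and $\theta_J=0$ otherwise.

Let $s_v$ be the time of vertex $v$. Vertices $v<v'$ in different children of $J$ satisfy $s_{v'}-s_v\ge\theta_J$. The weight of a line between $v$ and $v'$ is therefore
$$\sum_J\Big[1_{v,v'\in J}-\sum_{J'\text{ child of }J}1_{v,v'\in J'}\Big]W_v^JW_{v'}^J\,\omega^\zeta e^{-\omega\theta_J}\int\frac{e^{i\omega z(s_{v'}-s_v-\theta_J)}}{\pi(1+z^2)}\,dz.$$
Here $J$ runs over groups with more than one vertex. A similar use of the Cauchy kernel appears in Ref. [17].

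This expression is a scalar product $\langle\alpha_{v'}(k),\beta_v(k)\rangle$ in $L^2(dz)$, tensored with a space of labels for $J$ and its children. One more label restricts lines to the blocks of $\mathcal P$. For $\operatorname{Re}\zeta=-1/2$ we have $\int\omega^{-1/2}e^{-\omega\theta_J}dk\le C4^{-j_J}$. Hence
$$\int\big(\|\alpha_v(k)\|^2+\|\beta_v(k)\|^2\big)\,dk\le C\sum_{J\ni v}|W_v^J|^2\,4^{-j_J}\le C\sum_{e\ge0}4^{-e}\le C. \tag{A.1}$$

On the fermionic Fock space over this enlarged one-particle space, let
$$O_v=\;:\!\big(c^\dagger(\beta_v)+d(\alpha_v)\big)\big(c(\alpha_v)+d^\dagger(\beta_v)\big)\!:\,,$$
where $c$ acts on momenta outside $\mathcal F_\uparrow$ and $d$ on momenta inside. Wick's theorem gives
$$d_{\mathcal P}(w)=\langle\Omega|O_n\,D(p-P_f,\tau_{n-1})\,O_{n-1}\cdots D(p-P_f,\tau_1)\,O_1|\Omega\rangle.$$
A fermionic field operator has the norm of its test function. So $\|O_v\|\le C$ by (A.1), and $|d_{\mathcal P}(w)|\le C^n\sup|D|^{n-1}$. This proves (4.10).

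For $\zeta=0$ and all $w_J=1$, the sum in (A.1) is replaced by $\sum_{J\ni v}(1+\theta_J)^{-1}\le C$. This gives the bound used after (4.3). ∎
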